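\documentclass[10pt,a4paper]{article}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}

\title{The maximum number of copies of a graph\\ under a maximum degree constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
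Let $n=q(k+1)+r$ with $0\le r\le k$. Gan, Loh and Sudakov conjectured, and Chase proved, that $qK_{k+1}\cup K_r$ has the most cliques of each order $t\ge3$ among $n$-vertex graphs of maximum degree at most $k$. We extend this theorem from cliques to general graphs. If $H$ is connected, bridgeless and non-bipartite, and its minimum degree is at least an absolute constant, then for all large $k$ and every $n$ the same graph has the most copies of $H$. We also determine all extremal graphs. The conclusion fails whenever $H$ has a bridge or is bipartite, so this characterizes the connected graphs of large minimum degree for which the Gan--Loh--Sudakov theorem holds. The class includes graphs of arbitrarily large girth.
\end{abstract}

\section{Introduction}
The generalized Tur\'an number $\ex(n,H,F)$ of Alon and Shikhelman~\cite{AS} is the largest number of copies of $H$ in an $F$-free graph on $n$ vertices. When $F$ is the star $K_{1,k+1}$, we are counting copies of $H$ in graphs of maximum degree at most $k$. Throughout, write $n=q(k+1)+r$ with $q\ge0$ and $0\le r\le k$. Cutler and Radcliffe~\cite{CR} showed that the disjoint union $qK_{k+1}\cup K_r$ maximizes the total number of cliques. Gan, Loh and Sudakov~\cite{GLS} conjectured that it maximizes the number of copies of $K_t$ for each $t\ge3$, and showed that the case $t=3$ implies the others. Chase~\cite{Chase} proved that case, and Chao and Dong~\cite{CD} gave a direct proof for all $t$. Recently, Chen, Gong, Lu, Tu and Yuan~\cite{CGLTY} developed Chase's method to find the maximum number of triangles in $k$-regular graphs for all odd $k$, and for a range of orders when $k$ is even.

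Cambie, de Joannis de Verclos and Kang~\cite{CDK} proposed the corresponding problem for other graphs $H$. They treated trees and asked about cycles. Kirsch and Nir~\cite{KN} showed that $K_{k+1}$ has the most copies of $H$ per vertex when $H$ has a dominating vertex. Lippner and Ortiz San Miguel~\cite{LO} proved the same for every connected non-bipartite $H$ and large $k$, and showed that $K_{k,k}$ takes over when $H$ is bipartite and contains a cycle. For non-bipartite $H$, these results determine $\ex(n,H,K_{1,k+1})$ when $r=0$. They do not account for the remainder $r$, which is the whole difficulty of the Gan--Loh--Sudakov conjecture. The counting arguments of~\cite{Chase,CD,CGLTY} do account for it, but they use the fact that a vertex of a clique is adjacent to all the others.

In this paper we solve the problem for all $n$ for a large class of graphs, which need not contain a dominating vertex or even a short cycle. Let $\cN(H,G)$ be the number of copies of $H$ in $G$, and let $\delta(H)$ be the minimum degree of $H$. A graph is \emph{bridgeless} if each of its edges lies on a cycle.

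\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $H$ be a connected, bridgeless, non-bipartite graph on $v$ vertices with $\delta(H)\ge C$. If $k$ is sufficiently large in terms of $H$, then for every $n$,
\[
\ex(n,H,K_{1,k+1})=q\,\cN(H,K_{k+1})+\cN(H,K_r).
\]
The graphs attaining this maximum are the following.
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item For $r\ge v$, the graph $qK_{k+1}\cup K_r$.
\item For $r<v$, the graphs $qK_{k+1}\cup F$, where $F$ is any graph on $r$ vertices.
\end{enumerate}
\end{theorem}

Neither structural assumption can be dropped, whatever the minimum degree.

\begin{theorem}\label{converse}
Let $H$ be a connected graph on at least two vertices that has a bridge or is bipartite. For every sufficiently large $k$ there is an $n$ with $\ex(n,H,K_{1,k+1})>\cN(H,qK_{k+1}\cup K_r)$.
\end{theorem}

Say that $H$ has the \emph{Gan--Loh--Sudakov property} if $\ex(n,H,K_{1,k+1})=\cN(H,qK_{k+1}\cup K_r)$ for all sufficiently large $k$ and all $n$. The two theorems give a characterization.

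\begin{corollary}
A connected graph of minimum degree at least $C$ has the Gan--Loh--Sudakov property if and only if it is bridgeless and non-bipartite.
\end{corollary}

The assumption that $k$ is large disappears if repeated vertices are allowed. For $x,y\in V(G)$, write $x\sim y$, and call $x$ and $y$ \emph{linked}, if they are equal or adjacent. An \emph{$H$-map} is a function $\varphi\colon V(H)\to V(G)$ with $\varphi(a)\sim\varphi(a')$ for all $aa'\in E(H)$. Let $\Psi_H(G)$ be the number of $H$-maps. The main tool of~\cite{CGLTY} is the inequality below for $H=K_3$.

\begin{corollary}\label{psi}
Let $H$ be as in Theorem~\ref{main}. For every $k\ge0$, every $n$-vertex graph $G$ of maximum degree at most $k$ satisfies $\Psi_H(G)\le q(k+1)^v+r^v$.
\end{corollary}
\begin{proof}
Replace each vertex of $G$ by $K_t$ and each edge by a complete bipartite graph. The new graph has $q\cdot t(k+1)+tr$ vertices, maximum degree less than $t(k+1)$, and $t^v\Psi_H(G)-O(t^{v-1})$ injective $H$-maps. Apply Theorem~\ref{main} and let $t\to\infty$.
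\end{proof}

\begin{remark}
For triangles, the inequality of Corollary~\ref{psi} is attained by $k$-regular graphs for many $r>0$~\cite{CGLTY}. In contrast, no extremal graph in Theorem~\ref{main} is $k$-regular when $r>0$. Our value of $C$ is very large, and the proof says nothing about graphs of small minimum degree, such as odd cycles. We do not know whether every connected, bridgeless, non-bipartite graph has the Gan--Loh--Sudakov property.
\end{remark}

As in~\cite{GLS,Chase}, the proof is an induction that deletes a set of about $k+1$ vertices. Here this set is close to a clique, and it is cleaned up in a way similar to~\cite[Section~6]{CGLTY}. The main problem is to bound the copies of $H$ that lie partly inside it. We do this by finding a small bridgeless core of $H$ that controls the position of the other vertices, in the spirit of the small $2$-connected dominating sets of Caro and Yuster~\cite{CY}. Injective maps are compared with all maps by M\"obius inversion, as in~\cite{LO}.

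Section~\ref{sec:prelim} sets up the notation and constructs the core. Theorem~\ref{main} is proved in Section~\ref{sec:main}, and Theorem~\ref{converse} in Section~\ref{sec:converse}.

\section{Preliminaries}\label{sec:prelim}
Graphs are finite and simple. Put $\ell=k+1$, and let $G$ be a graph of maximum degree at most $k$. The closed neighborhood $N[x]=\{y:y\sim x\}$ has at most $\ell$ elements. For $X,Y\subseteq V(G)$ and a function $F$ on $X$, let
\[
\mu(X)=\frac{|X|}{\ell},\qquad
\mu(X,Y)=\frac{|\{(x,y)\in X\times Y:x\sim y\}|}{\ell^2},\qquad
\int_XF=\frac1\ell\sum_{x\in X}F(x).
\]
We call $\mu(X)$ the \emph{measure} of $X$. The measure of a set of ordered pairs is its size divided by $\ell^2$. An integral without a subscript is taken over $V(G)$. We write $(t)_j=t(t-1)\cdots(t-j+1)$ for integers $t\ge0$, and $x_+=\max\{x,0\}$.

The following observation is used in almost every count below, usually without mention. It follows by listing the unassigned vertices so that each has a neighbor that is assigned or listed earlier.

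\begin{observation}\label{extend}
Let $F$ be a connected graph and $\emptyset\ne Z\subseteq V(F)$. Every function $Z\to V(G)$ extends to at most $\ell^{|V(F)|-|Z|}$ $F$-maps.
\end{observation}

Let $\inj(H,G)$ be the number of injective $H$-maps, which equals $|\mathrm{Aut}(H)|\,\cN(H,G)$. For a partition $\pi$ of $V(H)$, let $H/\pi$ be the simple graph obtained by identifying the vertices in each block. M\"obius inversion on partitions (see~\cite{Lovasz}) gives integers $c_\pi$, independent of $G$, such that
\begin{equation}\label{mobius}
\inj(H,G)=\sum_\pi c_\pi\Psi_{H/\pi}(G).
\end{equation}
The partition into singletons has coefficient $1$. The same identity holds if the image of one vertex of $H$ is prescribed on both sides.

The next lemma contains everything we need to know about $H$. Let $\nu$ be the size of a maximum matching of $H$.

\begin{lemma}\label{core}
For every $\eps\in(0,1/2)$ there are integers $C$ and $D\ge3$ with $0.9^D\le\eps$ such that the following holds. If $H$ is connected, bridgeless and non-bipartite with $\delta(H)\ge C$, then $\nu\ge1/\eps$, and there are a partition $V(H)=B\cup L$, sets $S,I,U\subseteq B$ with $S\cap I=\emptyset$, and a matching $M$ in $H[B]$ with these properties.
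\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item $H[S]$ is connected, bridgeless and non-bipartite. Moreover, $|S|\le\eps\nu$ and $0.9^D|B|\le\eps\nu$.
\item Each vertex of $I$ has at least $D$ neighbors in $S$, and each vertex of $B\setminus(S\cup I)$ has at least $D$ neighbors in $S\cup I$.
\item $M$ has at least $\nu/2$ edges, and none of them meets $S\cup I$.
\item $|U|=2\nu$. Each vertex of $L$ has more than $D$ neighbors, and all of them lie in $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $D\ge3$ with $(2D+3)0.9^D\le\eps$, and put $\gamma=\eps/1000$. Choose an even $C\ge\max\{2D+2,2/\eps\}$ so large that a binomial random variable with parameters $C/2$ and $\gamma$ is less than $D$ with probability at most $\gamma/(2D+2)$.

Let $U$ be the vertex set of a maximum matching $M_0$. A vertex outside $U$ has all its neighbors in $U$. Hence $2\nu\ge\delta(H)$, which is also true when $U=V(H)$, and so $\nu\ge1/\eps$. Call a vertex \emph{rich} if it has at least $C/2$ neighbors in $U$. All vertices outside $U$ are rich. For each vertex that is not rich, choose $D$ neighbors outside $U$, and let $J$ be the set of chosen vertices. Then $|J|\le2D\nu$.

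Select each vertex of $U$ independently with probability $\gamma$. Let $S_0$ consist of the selected vertices and the rich vertices of $U\cup J$ with fewer than $D$ selected neighbors. Since $\E|S_0|\le3\gamma\nu$, we can fix an outcome with $|S_0|\le3\gamma\nu$. Every rich vertex of $U\cup J$ is within distance $1$ of $S_0$. Thus every vertex of $U$ is within distance $2$ of $S_0$, and every vertex of $H$ is within distance $3$.

Suppose that a set $X\supseteq S_0$ is split into two nonempty parts. A shortest path between the parts has at most six inner vertices, all outside $X$, since otherwise it would contain a vertex at distance at least $4$ from $X$. As $H$ is bridgeless, this remains true after deleting an edge with both ends in $X$. We enlarge $S_0$ in three steps.

First, joining components by such paths gives $S_1\supseteq S_0$ with $H[S_1]$ connected and $|S_1|\le7|S_0|$. Second, extend a spanning tree of $H[S_1]$ to a spanning tree of $H$ by breadth-first search. Some edge of $H$ joins two vertices of the same color in the $2$-coloring of this tree. Adding its ends and their tree paths to $S_1$ gives a set $S_2$ such that $H[S_2]$ is connected and non-bipartite and $|S_2|\le|S_1|+6\le13|S_0|$. Third, fix a spanning tree $T$ of $H[S_2]$. For each edge $e$ of $T$, add a shortest path in $H-e$ between the two components of $T-e$. Let $S$ be the resulting vertex set. In the union of $T$ and these paths every edge lies on a cycle, so $H[S]$ is bridgeless. Also $|S|\le7|S_2|\le273\gamma\nu\le\eps\nu$.

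Finally, put $B=U\cup J\cup S$, $L=V(H)\setminus B$ and $I=J\setminus S$, and let $M$ consist of the edges of $M_0$ that avoid $S$. Then $|B|\le(2D+3)\nu$, which completes (i). A rich vertex of $B\setminus S$ has $D$ neighbors in $S_0$, and a vertex that is not rich has $D$ neighbors in $J\subseteq S\cup I$. This gives (ii). Properties (iii) and (iv) are immediate.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}
In this section $\eps$ is a sufficiently small absolute constant. The numerical constants below, including $c,c_1,c_2,c_3$, do not depend on it. Let $C$ be given by Lemma~\ref{core}, let $H$ be as in Theorem~\ref{main}, and fix $D,B,L,S,I,U,M$ as in that lemma. Note that $\eps\nu\ge1$ and $(2/3)^{D-2}\le0.9^D$. By Lemma~\ref{core}(ii) and (iii), $H[B]$ is connected and stays connected when the ends of any edges of $M$ are deleted. Write $M=\{a_ia_i':1\le i\le|M|\}$, and fix neighbors $p_i,p_i'\in S\cup I$ of $a_i,a_i'$, respectively.

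We assume that $\ell$ is sufficiently large in terms of $H$. For $a\in V(H)$ and $z\in V(G)$, let $w_a(z)\ell^{v-1}$ be the number of $H$-maps with $\varphi(a)=z$. Then $w_a(z)\le1$. Define
\[
f(z)=\frac1v\sum_{a\in V(H)}\bigl(1-w_a(z)\bigr).
\]

For a set $W\subseteq V(G)$, we call $W$ and $V(G)\setminus W$ the two \emph{sides}. Let $N^\times(x)$ be the set of neighbors of $x$ on the side not containing $x$, and put
\[
\sigma=1-\mu(W),\qquad b(x)=\mu(N^\times(x)),\qquad \beta=\max_xb(x),\qquad m=\int_Wb=\frac12\int b.
\]
For $x\in W$, let $h(x)=\mu(W\setminus N[x])$ and $d(x)=\sigma_++h(x)$, and put $\bar h=\int_Wh$. Since $\mu(N[x])\le1$,
\begin{equation}\label{bd}
b(x)\le d(x)\quad(x\in W),\qquad m\le\sigma_++\bar h.
\end{equation}
We call $W$ an \emph{$\eta$-cluster} if $|\sigma|,\bar h,m\le\eta$, if $\beta\le2/3$, and if $\mu(N[x]\cap W)\ge1/3$ for all $x\in W$. The first lemma produces clusters.

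\begin{lemma}\label{box}
Let $0\le\eta\le10^{-3}$ and $a\in S\cup I$, and suppose that $\mu(N[z],N[z'])\ge1-\eta$. Then either $w_a(z)\le48\eps\nu\eta$, or both of the following hold.
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item $\mu(N[z])\ge1-\eta$, and the unlinked pairs in $N[z]\times N[z]$ have measure at most $5\eta$.
\item There is a $30\eta$-cluster $W\ni z$ such that at most $120\eps\nu\eta\,\ell^{v-1}$ $H$-maps satisfy $\varphi(a)=z$ and $\varphi(B)\not\subseteq W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y=N[z]$, $X=N[z']$ and $\alpha=\mu(X\cap Y)$. Both $X$ and $Y$ have measure in $[1-\eta,1]$. The unlinked pairs in $X\times Y$ have measure at most $\eta$, and $\mu(Y,V(G)\setminus X)$ and $\mu(X,V(G)\setminus Y)$ are at most $\eta$. Splitting $(X\cap Y)\times(Y\setminus X)$ into linked and unlinked pairs gives $\alpha\mu(Y\setminus X)\le2\eta$. Similarly, $\alpha\mu(X\setminus Y)\le2\eta$.

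\medskip\noindent\textbf{Case 1.} $\alpha<1/2$.

Then $\alpha\le5\eta$. Color $X\setminus Y$ red and $Y\setminus X$ blue. Call a linked pair $(x,y)$ \emph{bad} if $x$ is colored and $y$ does not have the other color. The bad pairs have measure at most $2(\eta+\alpha)\le12\eta$. Let $F$ be a connected non-bipartite spanning subgraph of $H[S\cup\{a\}]$ with at most $|S|+1$ edges. An $H$-map with $\varphi(a)=z$ sends some $F$-neighbor of $a$ to a vertex that is not blue, or sends some edge of $F-a$, in one of its two orientations, to a bad pair. Otherwise, coloring $a$ red and every other vertex by its image would properly $2$-color $F$. The vertices of $N[z]$ that are not blue have measure $\alpha$. Hence $w_a(z)\le24\eta(|S|+1)\le48\eps\nu\eta$.

\medskip\noindent\textbf{Case 2.} $\alpha\ge1/2$.

Then $\mu(Y\setminus X),\mu(X\setminus Y)\le4\eta$. This gives (i), and also $\mu(Y,V(G)\setminus Y)\le5\eta$. Let
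\[
W=\{x\in V(G):\mu(N[x]\cap Y)\ge1/2\}.
\]
Then $z\in W$, and the last two bounds give $\mu(Y\setminus W)\le11\eta$ and $\mu(W\setminus Y)\le10\eta$. It follows that $|\sigma|\le12\eta$, $\bar h\le26\eta$, $m\le26\eta$ and $b(z)\le11\eta$. For $x\in W$ we have $\mu(N[x]\cap W)\ge1/2-11\eta$, and for $x\notin W$ we have $b(x)\le1/2+10\eta$. Thus $W$ is a $30\eta$-cluster.

Consider the $H$-maps with $\varphi(a)=z$ and $\varphi(B)\not\subseteq W$, and fix a spanning tree of $H[S\cup\{a\}]$. At most $|S|\max\{b(z),2m\}\ell^{v-1}$ of these maps send the ends of some tree edge to different sides. The others send $S\cup\{a\}$ into $W$. By Lemma~\ref{core}(ii), each of them sends some vertex of $B$ outside $W$ and $D$ of its neighbors into $W$. At least $D-1$ of those neighbors differ from $a$, so there are at most
\[
|B|\,\ell^{v-1}\int b^{D-1}\le2m|B|(2/3)^{D-2}\ell^{v-1}\le2\eps\nu m\,\ell^{v-1}
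\]
such maps. Adding the two bounds proves (ii).
\end{proof}

The next lemma compares injective maps with all maps. Its error is proportional to $f(z)$, which is what will give an exact result.

\begin{lemma}\label{point}
For every $z\in V(G)$, the number $\iota(z)$ of injective $H$-maps whose image contains $z$ satisfies
\[
\iota(z)\le v(\ell-1)_{v-1}-0.99\,vf(z)\ell^{v-1}.
\]
\end{lemma}
\begin{proof}
We have $\iota(z)\le v(1-f(z))\ell^{v-1}$ and $(\ell-1)_{v-1}\ge(1-v^2/\ell)\ell^{v-1}$. So we may assume that $f(z)<100v^2/\ell$. Put $\eta=vf(z)$. Mapping $B\setminus\{a_1,a_1'\}$ first and the edge $a_1a_1'$ next gives
\[
1-\eta\le w_{p_1}(z)\le\max_{z'}\mu(N[z],N[z']).
\]
Since $\ell$ is large, the first alternative of Lemma~\ref{box} is impossible, and so Lemma~\ref{box}(i) holds. Fix $a\in V(H)$ and a partition $\pi$ with $j$ blocks. The number of $H/\pi$-maps sending the block of $a$ to $z$ is at most $\ell^{j-1}$. Sending the other blocks to pairwise linked vertices of $N[z]$ shows that it is at least $(1-O_H(\eta))\ell^{j-1}$. In $K_\ell$ this number is exactly $\ell^{j-1}$. Apply the rooted form of~\eqref{mobius} to $G$ and to $K_\ell$. It shows that the number of injective $H$-maps with $\varphi(a)=z$ is
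\[
(\ell-1)_{v-1}-(1-w_a(z))\ell^{v-1}+O_H\bigl(f(z)\ell^{v-2}\bigr).
\]
Summing over $a$ completes the proof.
\end{proof}

In Lemmas~\ref{base}--\ref{inside}, $W$ is a $(600/\nu)$-cluster. In particular, $|\sigma|,\bar h\le10^{-2}$. We first bound the maps that split $B$ between the two sides. The bound is of second order because $H[S]$ has no bridge.

\begin{lemma}\label{base}
At most $\bigl(4(\eps\nu m)^2+6\eps\nu m\beta\bigr)\ell^v$ $H$-maps send $B$ to both sides.
\end{lemma}
\begin{proof}
Fix a spanning tree of $H[S]$ and, for each of its edges $e$, a cycle $Z_e$ of $H[S]$ through $e$. If $\varphi(S)$ meets both sides, then some tree edge $e$ is sent across, and so is a second edge $e'$ of $Z_e$. There are at most $|S|^2$ pairs $(e,e')$ of disjoint edges, and each accounts for at most $(2m)^2\ell^v$ maps. There are at most $2|S|$ pairs with a common vertex, and each accounts for at most $\ell^v\int b^2$ maps.

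If $\varphi(S)$ lies on one side, then Lemma~\ref{core}(ii) gives a vertex of $B$ that is sent to the side opposite to $D$ of its neighbors. This accounts for at most $|B|\ell^v\int b^D\le\eps\nu\ell^v\int b^2$ maps. Since $\int b^2\le2m\beta$, the lemma follows.
\end{proof}

We turn to $L$, which may be much larger than $\nu$. For each $a\in L$, choose one neighbor as its \emph{parent} and $D$ other neighbors as its \emph{partners}. For $p\in U$, let $L_p$ be the set of vertices with parent $p$, and put $n_p=|L_p|$. Define
\[
\Lambda_p=\int_W\min\{1,n_ph\},\qquad \Lambda=\sum_{p\in U}\Lambda_p,\qquad
\Lambda^+=\sum_{p\in U}\int_W\min\{1,n_pd\}.
\]
Then $\Lambda\le\Lambda^+\le\Lambda+v\sigma_+$. For a function $\psi$ defined on $U$ and for $a\in L$, let $\kappa_a(\psi)$ be the measure of $\bigcap_{a'\in N_H(a)}N[\psi(a')]$. An $H[B]$-map $\psi$ has exactly $\ell^{|L|}\prod_{a\in L}\kappa_a(\psi)$ extensions to $H$. If $\psi(U)$ lies on one side, let $\kappa_a^\times(\psi)$ be the measure of the part of this intersection on the other side.

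For $p\in U$ and $y\in V(G)$, let $R_p(y)\ell^{v-1}$ be the number of $H$-maps with $\varphi(p)=y$ that send $B$ to one side and some vertex of $L_p$ to the other.

\begin{lemma}\label{leaves}
The following hold, where $1/b(y)=\infty$ if $b(y)=0$.
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item $R_p(y)\le2\min\{n_p,1/b(y)\}\int_{N^\times(y)}b^D\le2\beta^D\min\{1,n_pb(y)\}$.
\item For $a_0\in B$ and $z\in W$, at most $2\beta^{D-1}(\Lambda^++1)\ell^{v-1}$ $H$-maps satisfy $\varphi(a_0)=z$, $\varphi(B)\subseteq W$ and $\varphi(L)\not\subseteq W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\psi$ be an $H[B]$-map into one side with $\psi(p)=y$. Put $s=n_pb(y)$ and $\xi=\sum_{a\in L_p}\kappa_a^\times(\psi)$. Let $R(\psi)\ell^{|L|}$ be the number of extensions that send some vertex of $L_p$ to the other side. Clearly $R(\psi)\le\min\{1,\xi\}$. Since $\kappa_a\le1-b(y)+\kappa_a^\times$ for $a\in L_p$, we also have $R(\psi)\le\xi e^{-s+b(y)+\xi}$. Therefore
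\begin{equation}\label{oneparent}
R(\psi)\le\frac{2\xi}{\max\{1,s\}}.
\end{equation}
Indeed, the first bound suffices if $s\le1$ or $\xi\ge s/2$, and otherwise the second gives $R(\psi)\le\xi e^{2/3-s/2}\le2\xi/s$.

Fix $a\in L_p$. Choose a vertex $x\in N^\times(y)$, then the images of the partners of $a$ in $N^\times(x)$, and then the rest of $\psi$. This shows that $\sum_\psi\kappa_a^\times(\psi)\le\ell^{|B|-1}\int_{N^\times(y)}b^D$. Summing~\eqref{oneparent} over $\psi$ proves (i).

For (ii), the parent $p=a_0$, if there is one, contributes at most $2\beta^D\ell^{v-1}$ by (i). For $p\ne a_0$ and $y\in W$, repeat the count with $\psi(a_0)=z$ prescribed, using $D-1$ partners other than $a_0$. This gives $\sum_\psi\kappa_a^\times(\psi)\le\ell^{|B|-2}b(y)\beta^{D-1}$. So the pair $(p,y)$ contributes at most $2\beta^{D-1}\min\{1,n_pb(y)\}\ell^{v-2}$. Sum over $p$ and $y$, and use~\eqref{bd}.
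\end{proof}

\begin{lemma}\label{random}
Let $U'$ be $U$, or $U$ with one vertex removed. Choose $\psi(p)\in W$ uniformly and independently for $p\in U'$, and prescribe the image in $W$ of the removed vertex, if any. Put $\lambda=\mu(W)^{-1}\sum_{p\in U'}\int_W\min\{1,n_pd\}$. Then
\[
\E\prod_{a\in L}\kappa_a(\psi)\le e^{-\lambda/17}+\min\{\eps\lambda,\ e^{-\lambda/8}+6\eps\}.
\]
\end{lemma}
\begin{proof}
Fix $p\in U'$ and $a\in L_p$, and condition on $\psi(p)=y$. At least $D-1$ partners of $a$ have independent uniform images. We claim that
\begin{equation}\label{deficit}
\Pr\bigl[1-\kappa_a<d(y)/8\bigr]\le\tfrac87\,0.9^{D-1}\le\tfrac32\eps.
\end{equation}
We may assume that $d(y)>0$. If $\sigma\ge0$, then $1-\kappa_a\ge d(y)-\kappa_a^\times$ and $\E\kappa_a^\times\le b(y)(\beta/\mu(W))^{D-1}\le0.9^{D-1}d(y)$. Now~\eqref{deficit} follows from Markov's inequality. If $\sigma<0$, then $d(y)=\mu(W\setminus N[y])$. The image $y'$ of any partner satisfies
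\[
1-\kappa_a\ge\mu\bigl(N[y']\cap(W\setminus N[y])\bigr).
\]
For uniform $y'$, the right side lies in $[0,d(y)]$ and has mean at least $d(y)/4$, because $W$ is a cluster. It is therefore at least $d(y)/8$ with probability at least $1/8$. Independence gives~\eqref{deficit}.

Call $p$ \emph{faulty} if the event in~\eqref{deficit} occurs for more than half of the vertices of $L_p$. Given $\psi(p)$, this has probability at most $3\eps$. Put $Y_p=\min\{1,n_pd(\psi(p))\}$ and $Y=\sum_{p\in U'}Y_p$, and let $Y'$ be the sum of $Y_p$ over the faulty $p$. Then $\E Y=\lambda$ and $\E Y'\le3\eps\lambda$. If $p$ is not faulty, then $\prod_{a\in L_p}\kappa_a\le e^{-Y_p/16}$. By convexity, with $0/0=0$,
\[
\prod_{a\in L}\kappa_a\le e^{-(Y-Y')/16}\le e^{-Y/16}+\frac{Y'}{Y}\bigl(1-e^{-Y/16}\bigr).
\]
The $Y_p$ are independent and lie in $[0,1]$, so $\E e^{-Y/16}\le e^{-\lambda/17}$. The last term has expectation at most $\E Y'/16\le\eps\lambda$. For $\lambda>0$, its expectation is also at most $\Pr[Y<\lambda/2]+2\E Y'/\lambda\le e^{-\lambda/8}+6\eps$, by the Chernoff bound.
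\end{proof}

We can now estimate the loss caused by the missing edges of $G[W]$. Put $A=22000$.

\begin{lemma}\label{inside}
Suppose that $\Lambda\le A$ and $\mu(W)^v\ge1/3$, and let $t=\min\{\ell,|W|\}$. Then, for an absolute constant $c>0$,
\[
\inj(H,G[W])\le(t)_v-c(\nu\bar h+\Lambda)\ell^v.
\]
\end{lemma}
\begin{proof}
We first show that, for an absolute constant $c_1>0$,
\begin{equation}\label{insidepsi}
\Psi_H(G[W])\le t^ve^{-c_1(\nu\bar h+\Lambda)}.
\end{equation}

\noindent\textbf{Case 1.} $|W|\le\ell$.

Choose a uniformly random function $V(H)\to W$. It sends all edges of $M$ to linked pairs with probability at most $(1-\bar h)^{\nu/2}$. It links every vertex of $L$ to its parent with probability at most $\prod_p\E(1-h(y))^{n_p}\le e^{-\Lambda/2}$, where $y$ is uniform in $W$. The geometric mean of these two bounds gives~\eqref{insidepsi}.

\medskip\noindent\textbf{Case 2.} $|W|>\ell$.

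Here $h(x)\ge|\sigma|$ for all $x\in W$, so $\mu(W)\le1+\bar h$. Let $z,z'\in W$, and put $Y=N[z]\cap W$, $X=N[z']\cap W$ and $\theta=1-\mu(X,Y)$. We claim that $\theta\ge\bar h/10$. Otherwise $\mu(W\setminus Y)\le|\sigma|+\theta\le0.011$, so $\mu(N[x]\cap Y)\ge1/4$ for every $x\in W$. As $\mu(Y,W\setminus X)\le\theta$, we get $\mu(W\setminus X)\le4\theta$. By symmetry $\mu(W\setminus Y)\le4\theta$. Then $\bar h\le\theta+8\theta\mu(W)\le10\theta$, a contradiction.

Map $B\setminus V(M)$ first, then the edges of $M$, and then $L$. The claim gives
\[
\Psi_H(G[W])\le(1+\bar h)(1-\bar h/10)^{\nu/2}\ell^v\le e^{-\nu\bar h/40}\ell^v.
\]
Alternatively, map $U$ first and apply Lemma~\ref{random} with $U'=U$. Since $d=h$, we have $\lambda=\Lambda/\mu(W)\le A$. As $\eps$ is small,
\[
\Psi_H(G[W])\le\mu(W)^{2\nu}\bigl(e^{-\lambda/17}+\eps\lambda\bigr)\ell^v\le e^{2\nu\bar h-c_2\Lambda}\ell^v
\]
for an absolute constant $c_2>0$. The geometric mean of these bounds, with weights $0.99$ and $0.01$, gives~\eqref{insidepsi}.

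\medskip
Since $\nu\bar h+\Lambda\le600+A$ and $t^v\ge\ell^v/3$, \eqref{insidepsi} yields $\Psi_H(G[W])\le t^v-c_3(\nu\bar h+\Lambda)\ell^v$ with $c_3>0$ absolute. In both cases $|W|-t\le\bar h\ell$, and $W$ contains $\bar h\ell^2$ unlinked ordered pairs. Hence $\Psi_{H/\pi}(G[W])=t^j+O_H(\bar h\ell^{v-1})$ for every partition $\pi$ with $j<v$ blocks. Applying~\eqref{mobius} to $G[W]$ and to $K_t$ gives
\[
\inj(H,G[W])-(t)_v=\Psi_H(G[W])-t^v+O_H(\bar h\ell^{v-1}).
\]
As $\ell$ is large, the lemma holds with $c=c_3/2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
Let $g(n)=q(\ell)_v+(r)_v=\inj(H,qK_\ell\cup K_r)$. We prove by induction on $n$ that every $n$-vertex graph $G$ of maximum degree at most $k$ has $\inj(H,G)\le g(n)$, with equality only for the graphs listed in the theorem. These graphs clearly attain the bound, and the case $q=0$ is immediate. So let $q\ge1$ and assume that
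\begin{equation}\label{assume}
\inj(H,G)\ge g(n).
\end{equation}
It suffices to show that $G$ has a component isomorphic to $K_\ell$, since we can then delete it and apply the induction hypothesis. Put
\[
\rho=r/\ell,\qquad u=1-\rho^v\in(0,1].
\]

\begin{claim}\label{cl:f}
We have $f(z)\le1.02u$ for every $z\in V(G)$, and $\sum_zf(z)\le1.02ru$.
\end{claim}
\begin{proof}
Note that $\sum_z\iota(z)=v\inj(H,G)$. If $r=0$, then~\eqref{assume} and Lemma~\ref{point} force $f\equiv0$. Let $r\ge1$, and put $\Delta=(\ell-1)_{v-1}-(r-1)_{v-1}$. Then $\Delta\le\ell^{v-1}-r^{v-1}\le u\ell^{v-1}$. By~\eqref{assume} and the induction hypothesis for $G-z$,
\[
\iota(z)\ge g(n)-g(n-1)=v(\ell-1)_{v-1}-v\Delta.
\]
Also $\sum_z\iota(z)\ge vg(n)=vn(\ell-1)_{v-1}-vr\Delta$. Both assertions now follow from Lemma~\ref{point}.
\end{proof}

For each $a\in V(H)$, the sum $\sum_zw_a(z)$ equals $\Psi_H(G)/\ell^{v-1}$. Since $r\le n/2$ and $r<\ell$, Claim~\ref{cl:f} gives
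\begin{equation}\label{total}
\Psi_H(G)\ge(1-0.51u)n\ell^{v-1},\qquad\int(1-w_a)=\int f\le1.02.
\end{equation}

\begin{claim}\label{cl:cluster}
There are a $(600u/\nu)$-cluster $W$, a vertex $z\in W$ and a vertex $a_0\in B$ such that at least $(1-0.61u)\ell^{v-1}$ $H$-maps satisfy $\varphi(a_0)=z$ and $\varphi(B)\subseteq W$.
\end{claim}
\begin{proof}
Put $\eta=20u/\nu$, and let $\Gamma$ be the set of vertices $z$ for which some $z'$ has $\mu(N[z],N[z'])\ge1-\eta$. It is enough to find $z\in\Gamma$ and $i$ with $w_{p_i}(z)>1-0.6u$. The first alternative of Lemma~\ref{box} is then impossible, and Lemma~\ref{box}(ii) gives the claim with $a_0=p_i$.

Suppose that there are no such $z$ and $i$. For a map $\varphi$ defined on $S\cup I$, let $\zeta(\varphi)$ be the proportion of indices $i$ with $\varphi(p_i)\notin\Gamma$. Summing over all $H$-maps, we have
\[
\sum_\varphi(1-\zeta(\varphi))\le(1-0.6u)|\Gamma|\ell^{v-1}.
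\]
Now let $\psi$ be a map of the connected graph $H[B]-V(M)$, and write $\zeta=\zeta(\psi)$. The edge $a_ia_i'$ has at most $\mu(N[\psi(p_i)],N[\psi(p_i')])\ell^2$ possible images. So $\psi$ has at most $(1-\eta)^{\zeta|M|}\ell^{2|M|+|L|}\le e^{-10u\zeta}\ell^{2|M|+|L|}$ extensions to $H$. Considering $\zeta\ge0.1$ and $\zeta<0.1$ separately shows that $\zeta e^{-10u\zeta}\le(1-0.6u)\zeta+0.06u$. Summing over $\psi$, we obtain
\[
\sum_\varphi\zeta(\varphi)\le\bigl((1-0.6u)(n-|\Gamma|)+0.06un\bigr)\ell^{v-1}.
\]
Thus $\Psi_H(G)\le(1-0.54u)n\ell^{v-1}$, contrary to~\eqref{total}.
\end{proof}

Fix $W$, $z$ and $a_0$ as in Claim~\ref{cl:cluster}. In particular, $\nu m\le600u$.

\begin{claim}\label{cl:beta}
We have $\beta\le2u$, and hence $\beta^{D-1}\le2\eps u$.
\end{claim}
\begin{proof}
Let $x\in V(G)$ and $a\in V(H)\setminus S$. By Lemma~\ref{core}(ii) and (iv), $a$ has two neighbors that are joined in $H-a$ by a path with at most $|S|+3\le4\eps\nu$ edges. An $H$-map with $\varphi(a)=x$ sends these two neighbors to the same side, or sends an edge of the path across. Since $b(x)\le2/3$,
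\[
w_a(x)\le b(x)^2+(1-b(x))^2+8\eps\nu m\le1-\tfrac23b(x)+4800\eps u.
\]
At most $\eps v$ vertices of $H$ lie in $S$, so Claim~\ref{cl:f} gives $b(x)\le2u$. Finally, $\beta^{D-2}\le(2/3)^{D-2}\le\eps$.
\end{proof}

\begin{claim}\label{cl:size}
We have $\Lambda^+\le A$ and $\mu(W)^{v-1}\ge1-0.62u$.
\end{claim}
\begin{proof}
Count the maps of Claim~\ref{cl:cluster} by choosing the images of $U'=U\setminus\{a_0\}$ first. As $\mu(W)\le1+600/\nu$, Lemma~\ref{random} gives
\[
\tfrac13\le e^{1200}\bigl(2e^{-\lambda/17}+6\eps\bigr).
\]
Since $\eps$ is small, $\lambda\le21000$. Hence $\Lambda^+\le\mu(W)(\lambda+1)\le A$. At most $|W|^{v-1}$ of the same maps have their whole image in $W$. By Lemma~\ref{leaves}(ii) and Claim~\ref{cl:beta},
\[
1-0.61u\le\mu(W)^{v-1}+4\eps u(A+1),
\]
which gives the second assertion.
\end{proof}

\begin{claim}\label{cl:cross}
At most $50\eps u(v\sigma_++\nu\bar h+\Lambda)\ell^v$ $H$-maps have an image meeting both sides.
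\end{claim}
\begin{proof}
By Lemma~\ref{base}, Claim~\ref{cl:beta} and~\eqref{bd}, the number of maps that send $B$ to both sides is at most
\begin{equation}\label{basebound}
13\eps u\nu m\,\ell^v\le13\eps u(v\sigma_++\nu\bar h)\ell^v.
\end{equation}
The other maps in question number at most $\ell^v\sum_p\int R_p$, where $p$ ranges over the vertices of $U$ with $n_p\ge1$. By Lemma~\ref{leaves}(i) and~\eqref{bd},
\begin{equation}\label{inpart}
\sum_p\int_WR_p\le2\beta^D\Lambda^+\le2\beta^{D-1}(v\sigma_++\Lambda).
\end{equation}

To treat the other side, we first show that
\begin{equation}\label{spread}
\int\min\{1,n_pb\}\le2.
\end{equation}
Let $Q_p(y)\ell^{v-1}$ be the number of $H$-maps with $\varphi(p)=y$ that send $B$ to both sides. Then $w_p(y)\le Q_p(y)+(1-b(y))^{n_p}+R_p(y)$. By Lemma~\ref{leaves}(i),
\[
1-w_p(y)+Q_p(y)\ge(1-e^{-1}-2\beta^D)\min\{1,n_pb(y)\}\ge0.62\min\{1,n_pb(y)\}.
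\]
The left side has integral at most $1.03$, by~\eqref{total} and the first bound in~\eqref{basebound}. This proves~\eqref{spread}.

Lemma~\ref{leaves}(i) bounds $\int_{V(G)\setminus W}R_p$ by the sum of $2\ell^{-2}\min\{n_p,1/b(y)\}b(x)^D$ over the edges $xy$ with $x\in W$ and $y\notin W$. Let $W_p=\{x\in W:h(x)>2\Lambda_p\}$. If $x\notin W_p$, then $b(x)^D\le\beta^{D-1}(\sigma_++2\Lambda_p)$. By~\eqref{spread}, these vertices $x$ contribute at most
\[
4\beta^{D-1}(\sigma_++2\Lambda_p).
\]
The vertices $x'\in W$ with $n_ph(x')>1$ have measure at most $\Lambda_p$. So for $x\in W_p$, at least half of the vertices $x'\in W\setminus N[x]$ satisfy $n_ph(x')\le1$. Counting these unlinked pairs gives $n_p\int_{W_p}h\le2\Lambda_p$. Hence the vertices of $W_p$ contribute at most
\[
2n_p\int_{W_p}b^{D+1}\le2n_p\beta^D\int_{W_p}(\sigma_++h)\le2\beta^{D-1}(n_p\sigma_++2\Lambda_p).
\]
Sum over $p$ and add~\eqref{inpart}. Since $\sum_pn_p\le v$, we get
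\[
\sum_p\int R_p\le14\beta^{D-1}(v\sigma_++\Lambda)\le28\eps u(v\sigma_++\Lambda).
\]
Together with~\eqref{basebound}, this proves the claim.
\end{proof}

\begin{claim}\label{cl:slack}
With $t=\min\{\ell,|W|\}$, we have $g(n)-g(n-|W|)\ge(t)_v+\frac14uv\sigma_+\ell^v$.
\end{claim}
\begin{proof}
If $|W|\ge\ell$, then $g(n-|W|)\le g(n-\ell)=g(n)-(\ell)_v$. So let $j=\ell-|W|=\sigma\ell$ be positive. Since $1-\rho^{v-1}\ge(1-1/v)u\ge0.99u$, Claim~\ref{cl:size} gives
\begin{equation}\label{gap}
t^{v-1}-r^{v-1}\ge0.37u\ell^{v-1}.
\end{equation}
In particular $r+j<\ell$, and $n-|W|=(q-1)\ell+(r+j)$. By the convexity of $i\mapsto(i)_{v-1}$ on the nonnegative integers,
\[
g(n)-g(n-|W|)-(t)_v=v\sum_{i=0}^{j-1}\bigl((t+i)_{v-1}-(r+i)_{v-1}\bigr)\ge vj\bigl((t)_{v-1}-(r)_{v-1}\bigr).
\]
If $r\ge\ell/2$, then comparing consecutive differences gives $(t)_{v-1}-(r)_{v-1}\ge0.9(t^{v-1}-r^{v-1})$, as $\ell$ is large. If $r<\ell/2$, then $u\ge1/2$ and $(t)_{v-1}-(r)_{v-1}\ge t^{v-1}-r^{v-1}-v^2\ell^{v-2}$. In either case~\eqref{gap} gives $(t)_{v-1}-(r)_{v-1}\ge u\ell^{v-1}/4$, as required.
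\end{proof}

Every injective $H$-map has its image outside $W$, inside $W$, or on both sides. The induction hypothesis bounds the maps of the first kind by $g(n-|W|)$. Lemma~\ref{inside} bounds the second kind, and its assumptions hold by Claim~\ref{cl:size}. Claim~\ref{cl:cross} bounds the third kind. With~\eqref{assume} and Claim~\ref{cl:slack}, we obtain
\[
0\le\frac{\inj(H,G)-g(n)}{\ell^v}\le-\Bigl(\frac14-50\eps\Bigr)uv\sigma_+-(c-50\eps)(\nu\bar h+\Lambda).
\]
Both coefficients in parentheses are positive, and $u>0$. Hence $\sigma_+=\bar h=0$. This means that $W$ is a clique with at least $\ell$ vertices. Since $G$ has maximum degree at most $\ell-1$, $G[W]$ is a component isomorphic to $K_\ell$, and the induction is complete.
\end{proof}

\section{Proof of Theorem~\ref{converse}}\label{sec:converse}
For graphs with a bridge we use the following regular graph.

\begin{construction}\label{pair}
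Let $1\le j\le\ell/2$. Take two disjoint cliques $\{x_i\}$ and $\{y_i\}$, each indexed by the integers modulo $\ell-j$, and join $x_i$ to $y_i,\ldots,y_{i+j-1}$ for every $i$. The resulting graph $G_j$ is $k$-regular and has $\ell+(\ell-2j)$ vertices.
\end{construction}

\begin{proof}[\textbf{Proof of Theorem~\ref{converse}}]
Let $v=|V(H)|$. Suppose first that deleting an edge $e$ leaves components of orders $v_1$ and $v_2$. Comparing derivatives at $0$, we can fix $\gamma\in(0,1/2)$ with $2(1-\gamma)^{v-1}>1+(1-2\gamma)^v$. Let $j=\lfloor\gamma\ell\rfloor$. We may embed $H$ in either clique of $G_j$. We may also send $e$ to an edge between the cliques and embed one component of $H-e$ in each clique. Thus, as $k\to\infty$,
\[
\inj(H,G_j)\ge2(\ell-j)_v+2j(\ell-j)(\ell-j-1)_{v_1-1}(\ell-j-1)_{v_2-1}=\bigl(2(1-\gamma)^{v-1}+o(1)\bigr)\ell^v.
\]
For large $k$ this exceeds $\inj(H,K_\ell\cup K_{\ell-2j})=(1+(1-2\gamma)^v+o(1))\ell^v$.

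Now suppose that $H$ is bipartite and bridgeless. This case also follows from~\cite{LO}, and we include the short calculation. Since $H$ contains a cycle, its color classes have sizes $v_1,v_2\ge2$. For $n=2k(k+1)$,
\[
\frac{\inj(H,(k+1)K_{k,k})}{\inj(H,2kK_{k+1})}=\frac{(k)_{v_1}(k)_{v_2}}{k\,(k)_{v-1}}=1+\frac{(v_1-1)(v_2-1)}{k}+O_H(k^{-2}),
\]
which is greater than $1$ for large $k$.
\end{proof}

\section*{Declaration of AI assistance}
This paper, including its proofs, was written by an AI system.

\end{document}
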